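\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\smallmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

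\begin{document}

\title[Orthogonal lattices without measure rigidity]{Integer points on spheres and their orthogonal lattices, without measure rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka, Einsiedler and Shapira showed that, under congruence conditions at two primes, an integer point on a large sphere and the shape of its orthogonal lattice equidistribute jointly. Their proof rests on the classification of joinings of higher rank diagonalizable actions and on a subconvexity bound. We give a short proof that uses neither. The classification is replaced by a covering argument at one prime and the Cauchy--Schwarz inequality along orbits at the other.
\end{abstract}

\maketitle

\section{Introduction}

By the three squares theorem of Legendre and Gauss, the set $\bS^2(D)$ of primitive vectors $v\in\bZ^3$ with $\norm{v}^2=D$ is non-empty exactly when $D$ belongs to
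\[
\bD=\{D\in\bN: D\not\equiv 0,4,7 \bmod 8\}.
\]
For a set $P$ of odd primes, let $\bD(P)$ consist of those $D\in\bD$ for which $-D$ is a non-zero square modulo every prime in $P$. Let $\bF$ be the set of square-free integers. Linnik \cite{Linnik} showed that the directions of the vectors in $\bS^2(D)$ become uniformly distributed on the unit sphere $\bS^2$ as $D\to\infty$ in $\bD(\{p\})$. Thirty years later Duke \cite{Duke} dispensed with the auxiliary prime.

A vector $v\in\bS^2(D)$ also determines the plane lattice $\Lambda_v=\bZ^3\cap v^\perp$, whose covolume is $\sqrt D$. If $k\in\SO_3(\bR)$ sends $v$ to $\sqrt D e_3$, then $D^{-1/4}k\Lambda_v$ is a lattice of covolume one in $\bR^2\times\{0\}$. Its class
\[
[\Lambda_v]\in\cX_2=\SO_2(\bR)\backslash\SL_2(\bR)/\SL_2(\bZ)
\]
is independent of $k$ and is called the shape of $\Lambda_v$. Write $m_{\bS^2}$ and $m_{\cX_2}$ for the uniform probability measures. Our purpose is to give a simple proof of the following result, which is Theorem 1.2 of Aka, Einsiedler and Shapira \cite{AES}.

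\begin{thm}[Main Theorem]\label{thm:main}
Let $p\neq q$ be odd primes. As $D\to\infty$ in $\bD(\{p,q\})\cap\bF$, the normalized counting measures on
\[
\Bigl\{\Bigl(\frac{v}{\norm v},[\Lambda_v]\Bigr):v\in\bS^2(D)\Bigr\}\subset\bS^2\times\cX_2
\]
converge to $m_{\bS^2}\otimes m_{\cX_2}$ in the weak$^*$ topology.
\end{thm}

\begin{remarks}
In \cite{AES} the problem is lifted to a product $X\times Y$ of two $S$-adic homogeneous spaces. The marginals of a limit measure are found from Duke's theorem and the subconvexity bound of Harcos and Michel \cite{HM}. Their independence then comes from the joinings theorem of Einsiedler and Lindenstrauss \cite{EL}, which is built on leafwise measures, the low entropy method and Ratner's theorems.

A second route is due to Blomer, Brumley and Radziwi\l\l\ \cite{BBR}, following \cite{BB}. Using mollification, spectral theory and subconvexity, they replace the congruence conditions by a zero-free region for quadratic Dirichlet $L$-functions. Such a region is contained in the zero-free half-plane announced in \cite{QRH}. That route gives more than Theorem \ref{thm:main}, at a much higher cost.

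We keep the lifting of \cite{AES} and replace both of the later steps. The element that acts at $p$ expands $X$ by the factor $p$, but expands $Y$ by $p^2$. By counting, this forces a limit measure to vanish on every set that meets each $p$-adic horocycle of $Y$ in boundedly many unit balls. But the points whose orbit at $q$ shows a given correlation between $X$ and $Y$ form such a set. The reason is that distant horocycle translates of a function are almost orthogonal, and one sequence cannot correlate with many almost orthogonal ones. This argument, in \S\ref{sec:joinings}, is the new part of the paper. It says nothing about joinings with equal speeds, which \cite{EL} also covers.

The difference in speed is well known \cite[\S4.2]{EMV} and is exploited analytically in \cite{BBR}. Disjointness for actions with non-proportional Lyapunov weights follows from entropy theory alone (see \cite{Aka,ELS}), whereas the survey \cite{Aka} treats proportional weights of different sizes, as here, by the low entropy method. Playing recurrence against orthogonality is an idea of Host \cite{Host}. Our Lemma \ref{lem:thin} is a counting form of the principle that positive entropy implies recurrence along leaves \cite{Host,Lin}.

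The marginal on $Y$ is also known to be accessible by Linnik's method \cite{ELMV,Wieser}, as \cite{AES} anticipated. We include a proof, using large deviations in the spirit of \cite{Linnik,EMV}. In it, pairs of lattices are counted by pairs of ideals, a device found in \cite{GZ,Kh}, and Claim \ref{cl:moment} adapts the usual Chernoff bound for walks on expanders \cite{Gillman}.
\end{remarks}

\section{Notation, quoted results and organization}\label{sec:notation}

Fix $p$ and $q$, and put $S=\{\infty,p,q\}$, $\bQ_\infty=\bR$ and $\bZ^S=\bZ[\frac1{pq}]$. Throughout, $D\in\bD(\{p,q\})\cap\bF$ and $D>3$. The number of primes dividing $D$ is $\omega(D)$, so that $2^{\omega(D)}\ll_\eps D^\eps$. Test functions are real valued. Let
\[
G=\prod_{\ell\in S}\SL_2(\bQ_\ell),\qquad G_0=\SL_2(\bR)\times\SL_2(\bZ_p)\times\SL_2(\bZ_q),
\]
and let $Y=G/\Gamma$, where $\Gamma=\SL_2(\bZ^S)$. We write $m$ for the invariant probability measure on $Y$ and $m_G$ for the compatible Haar measure on $G$. By strong approximation $Y=G_0/\SL_2(\bZ)$. The real component of a representative in $G_0$ thus defines a proper map $Y\to\cX_2$, which sends $m$ to $m_{\cX_2}$.

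Let $A<G$ be the product of $\SO_2(\bR)$ and the diagonal subgroups at $p$ and $q$, and let $M=A\cap G_0$. We single out the elements
\[
a=\smallmat{p^{-1}&0\\0&p},\quad u(s)=\smallmat{1&s\\0&1}\in\SL_2(\bQ_p),\qquad b=\smallmat{q^{-1}&0\\0&q}\in\SL_2(\bQ_q).
\]
For $d\ge1$ let $K_\ell(d)<\SL_2(\bZ_\ell)$ be the principal congruence subgroup of level $\ell^d$, and let $K_p^-(d)$ be the lower triangular subgroup of $K_p(d)$. A \emph{box} is a set $W=W_\infty\times K_p^-(d)\times K_q(d)$, where $W_\infty$ is a bounded open neighborhood of the identity in $\SL_2(\bR)$. We have
\begin{equation}\label{eq:conj}
aWa^{-1}\subset W,\qquad a\,u(s)\,a^{-1}=u(p^{-2}s),\qquad b\,u(s)=u(s)\,b.
\end{equation}
If $\Sigma\subset\bQ_p$ is compact and open, with Haar measure $|\Sigma|$, then $Wu(\Sigma)$ is open in $G$. As the sets $Wu(s)$ are disjoint and $m_G$ is right invariant,
\begin{equation}\label{eq:vol}
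m_G(Wu(\Sigma))=m_G(Wu(\bZ_p))\,|\Sigma|.
\end{equation}

Apart from textbook material, such as Birkhoff's ergodic theorem, we quote three results.

\begin{itemize}
\item[(A)] \emph{Gauss and Siegel} (see \cite{EMV,Cassels}). We have $|\bS^2(D)|\gg_\eps D^{1/2-\eps}$, and at most $2^{\omega(D)}$ ideal classes of $\bQ(\sqrt{-D})$ have a given square.
\item[(B)] \emph{Linnik's theorem on the sphere} (\cite{Linnik}; also \cite{Duke}). The sets $D^{-1/2}\bS^2(D)$ equidistribute to $m_{\bS^2}$ as $D\to\infty$ in $\bD(\{p\})\cap\bF$.
\item[(C)] \emph{The spectral gap for Hecke operators} (\cite{GJ} with \cite{CHH}; see also \cite{COU}). For $\ell\in\{p,q\}$ and $d\geq1$ there is a function $\xi$ on $\SL_2(\bQ_\ell)$, tending to zero at infinity, such that
\[
|\langle\psi\circ h,\psi'\rangle|\le\xi(h)\norm{\psi}_2\norm{\psi'}_2
\]
for all $h\in\SL_2(\bQ_\ell)$ and all $K_\ell(d)$-invariant $\psi,\psi'\in L^2(Y,m)$ of mean zero. In particular $\SL_2(\bQ_\ell)$ is mixing on $(Y,m)$, and $b$ is ergodic.
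\end{itemize}

In \S\ref{sec:orbits} we lift the counting measures to $A$-invariant measures on a product $X\times Y$ with $X$ compact. We determine the limit of their $Y$-marginals in \S\ref{sec:linnik}, and show in \S\ref{sec:joinings} that every limit measure is a product. The $X$-marginal never has to be identified.

\section{Joined $S$-adic torus orbits}\label{sec:orbits}

Let $F_\infty=x_1^2+x_2^2+x_3^2$ and $F_p=F_q=2x_1x_2-x_3^2$. A \emph{frame} is a triple $k=(k_\ell)_{\ell\in S}$ with $k_\ell\in\SL_3(\bQ_\ell)$ and $F_\ell(k_\ell w)=(w,w)$ for all $w\in\bQ_\ell^3$. Here $(\cdot,\cdot)$ is the standard inner product. The frame is \emph{integral} if $k_\ell\in\SL_3(\bZ_\ell)$ for $\ell=p,q$. Put
\[
X=\{\text{frames}\}/\SO_3(\bZ^S).
\]
The group $H=\prod_{\ell\in S}\SO(F_\ell)(\bQ_\ell)$ acts transitively on $X$ from the left. We let $A$ act on $X$ through the embedding $t\mapsto\diag(t,1)\in H$, and diagonally on $X\times Y$.

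Put $\delta_\infty=\sqrt D$. For $\ell=p,q$ the congruence conditions and Hensel's lemma let us fix $\delta_\ell\in\bZ_\ell^\times$ with $\delta_\ell^2=-D$. A frame $k$ is \emph{adapted} to $v\in(\bZ^S)^3$ if $k_\ell v=\delta_\ell e_3$ for all $\ell\in S$.

\begin{lem}\label{lem:frames}
Every point of $X$ is represented by an integral frame, which is unique up to $\SO_3(\bZ)$. In particular $X$ is compact. For $v\in\bS^2(D)$, the integral frames adapted to $v$ form exactly one $M$-orbit.
\end{lem}

\begin{proof}
Given a frame $k$, the lattice $\{w\in(\bZ^S)^3:k_\ell w\in\bZ_\ell^3\text{ for }\ell=p,q\}$ is integral and has covolume one. Every such lattice in $\bR^3$ has an orthonormal basis. So ours is $\gamma\bZ^3$ for some $\gamma\in\SO_3(\bZ^S)$, and $k\gamma$ is integral. If $k$ and $k\gamma$ are both integral, then $\gamma$ has entries in $\bZ$.

Let $\ell\in\{p,q\}$. Since $(v/\delta_\ell,v/\delta_\ell)=-1$, the complement of $v$ in $\bZ_\ell^3$ is unimodular of determinant $-1$. As $\ell$ is odd, it has a basis $w_1,w_2$ of isotropic vectors with $(w_1,w_2)=1$. The matrix $(w_1,w_2,v/\delta_\ell)$ has determinant $\pm1$, and we make it $1$ by exchanging $w_1$ and $w_2$ if necessary. Its inverse serves as $k_\ell$. Finally, two integral frames adapted to $v$ differ by an integral element of $H$ that fixes $e_3$, that is, by an element of $M$.
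\end{proof}

Fix a metric on $X$. The next lemma should be compared with the factor $p^{-2}$ in \eqref{eq:conj}.

\begin{lem}\label{lem:slow}
For $\eta>0$ and $n\geq0$, the space $X$ can be covered by $O_\eta(p^n)$ sets $B$ with $\diam(a^jB)\le\eta$ for $0\le j\le n$.
\end{lem}

\begin{proof}
The maps $\tilde u(s):x\mapsto(x_1+sx_3+\frac12s^2x_2,\ x_2,\ x_3+sx_2)$ form a one-parameter subgroup of $\SO(F_p)(\bQ_p)$. Since $a$ acts as $\diag(p^{-1},p,1)$,
\[
a\,\tilde u(s)\,a^{-1}=\tilde u(p^{-1}s).
\]
Let $H^-<H$ consist of the elements whose $p$-component preserves the line $\bQ_pe_2$. Congruence conditions define arbitrarily small open identity neighborhoods $\widetilde W$ in $H^-$ with $a\widetilde Wa^{-1}\subset\widetilde W$. By the Bruhat decomposition, $\widetilde W\tilde u(p^d\bZ_p)$ is open in $H$. Choose $\widetilde W$ and $d$ so that its elements move every point of $X$ by at most $\eta/2$. Finitely many sets $\widetilde W\tilde u(p^d\bZ_p)x$ cover $X$. Each is a union of $p^n$ sets $B=\widetilde W\tilde u(p^{d+n}\bZ_p)x'$, and $a^jB\subset\widetilde W\tilde u(p^d\bZ_p)a^jx'$ for $0\le j\le n$.
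\end{proof}

Let $X_D\subset X$ be the set of classes of adapted frames. It is $A$-invariant because $A$ fixes $e_3$. If an integral frame is adapted to $v$, then $v\in\bZ^3$ and $\norm v^2=D$, so $v\in\bS^2(D)$. By Lemma \ref{lem:frames}, the $M$-orbits in $X_D$ therefore correspond to the $\SO_3(\bZ)$-orbits in $\bS^2(D)$.

We now define a map $y_D:X_D\to Y$. Given $k$ adapted to $v$, choose $v_1,v_2\in(\bZ^S)^3$ with $v_1\times v_2=v$. For $v\in\bS^2(D)$ a suitably ordered basis of $\Lambda_v$ has this property, and we orient $\Lambda_v$ by such bases. Applying $\SO_3(\bZ^S)$, we see that the pair $(v_1,v_2)$ always exists and is unique up to $\Gamma$. The vectors $k_\ell v_1,k_\ell v_2$ lie in $\bQ_\ell^2\times\{0\}$. They form a $2\times2$ matrix of determinant $D/\delta_\ell$, since $\det(v_1,v_2,v)=D$. Put $c_\infty=D^{-1/4}$ and $c_\ell=\diag(\delta_\ell/D,1)$ for $\ell=p,q$, and set
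\begin{equation}\label{eq:g}
g_\ell=c_\ell\cdot(k_\ell v_1,k_\ell v_2)\in\SL_2(\bQ_\ell),\qquad y_D(k)=(g_\ell)_{\ell\in S}\,\Gamma.
\end{equation}
Replacing $k,v,v_i$ by $k\gamma,\gamma^{-1}v,\gamma^{-1}v_i$ changes nothing, so $y_D$ is well defined on $X_D$. It commutes with $A$ because the $c_\ell$ do. If $k$ is integral and $v_1,v_2$ is a basis of $\Lambda_v$, then $g\in G_0$, and $y_D(k)$ projects to $[\Lambda_v]\in\cX_2$.

Choose $v\in\bS^2(D)$ uniformly, and then an integral frame adapted to $v$ according to the Haar measure of $M$. Let $x\in X_D$ be its class. We write $\mu_D$ for the law of $(x,y_D(x))$ and $\nu_D$ for the law of $y_D(x)$.

\begin{prop}\label{prop:inv}
The measures $\mu_D$ and $\nu_D$ are $A$-invariant.
\end{prop}

\begin{proof}
The axis of a non-trivial element of $\SO_3(\bZ)$ is spanned by an integer vector of squared length $1$, $2$ or $3$. As $D>3$, this group acts freely on $\bS^2(D)$, so all $M$-orbits in $X_D$ receive the same mass. The abelian group $A$ permutes these orbits together with their $M$-invariant probability measures, and $y_D$ commutes with $A$.
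\end{proof}

\begin{cor}\label{cor:reduction}
Suppose that $\nu_D\to m$, and that every weak$^*$ limit of the $\mu_D$ is the product of its marginals. Then Theorem \ref{thm:main} holds.
\end{cor}

\begin{proof}
It suffices to test against products of $f\in C(\bS^2)$ and $\phi\in C_c(\cX_2)$. As $[\Lambda_{\gamma v}]=[\Lambda_v]$ for $\gamma\in\SO_3(\bZ)$, we may average $f$ over $\SO_3(\bZ)$. Then $k\mapsto f(k_\infty^{-1}e_3)$, for integral $k$, defines $\tilde f\in C(X)$. Let $\tilde\phi\in C_c(Y)$ be the lift of $\phi$. Since $X$ is compact and $\nu_D\to m$, the measures $\mu_D$ are tight. Along a subsequence with $\mu_D\to\mu$ we get
\[
\frac1{|\bS^2(D)|}\sum_{v\in\bS^2(D)}f\Bigl(\frac v{\norm v}\Bigr)\phi([\Lambda_v])
=\mu_D(\tilde f\otimes\tilde\phi)\longrightarrow\mu(\tilde f\otimes1)\,m_{\cX_2}(\phi).
\]
By (B), $\mu(\tilde f\otimes1)=\lim\mu_D(\tilde f\otimes 1)=m_{\bS^2}(f)$.
\end{proof}

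\section{Linnik's method and joinings}

We verify the two hypotheses of Corollary \ref{cor:reduction}. The two subsections can be read independently, and only the second uses invariance under $b$.

\subsection{An instance of Linnik's theorem}\label{sec:linnik}

\begin{prop}\label{prop:marginal}
As $D\to\infty$, the measures $\nu_D$ converge to $m$.
\end{prop}

We need three claims. The first, essentially due to Gauss, says that $\Lambda_v$ nearly determines $v$.

\begin{claim}\label{cl:fibre}
Given $v\in\bS^2(D)$, there are at most $24\cdot2^{\omega(D)}$ pairs consisting of $v'\in\bS^2(D)$ and an orientation preserving isometry $\Lambda_v\to\Lambda_{v'}$.
\end{claim}

\begin{proof}
Such an isometry extends to a rotation $\sigma$ with $\sigma v=v'$. The lattice $\cL=\sigma^{-1}\bZ^3$ determines $\sigma$ up to the $24$ elements of $\SO_3(\bZ)$. We have $\cL=\Lambda_v+\bZ w$ for any $w\in\cL$ with $(w,v)=1$. Write $w=v/D+\lambda$. As $\cL$ is integral, $\lambda$ lies in the dual lattice $\Lambda_v^*\subset v^\perp$, and $(\lambda,\lambda)\equiv-1/D \bmod\bZ$. Any $\lambda$ with this property generates the group $\Lambda_v^*/\Lambda_v$ of order $D$, since $t\lambda\in\Lambda_v$ forces $t(\lambda,\lambda)\in\bZ$. So modulo $\Lambda_v$ any two of them differ by a factor $t$ with $t^2\equiv1\bmod D$. This leaves at most $2^{\omega(D)}$ lattices $\cL$.
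\end{proof}

\begin{claim}[Linnik's basic lemma]\label{cl:pairs}
Let $\Omega\subset\SL_2(\bR)$ be compact. Let $\Omega_n$ be the set of $h\in G_0$ such that $h_\infty\in\Omega$ and $p^{2n}$ divides the upper right entry of $h_p$. If $1\le p^{2n}\le\sqrt D$, then
\[
\iint\#\{h\in\Omega_n:hy=y'\}\,d\nu_D(y)\,d\nu_D(y')\ll_{\Omega,\eps}D^\eps p^{-2n}.
\]
\end{claim}

\begin{proof}
The map $J_vw=v\times w$ preserves $\Lambda_v$, and on $v^\perp$ it is $\sqrt D$ times the positive quarter turn. If $D\equiv3\bmod4$, all coordinates of $v$ are odd, which gives $J_vw\equiv w\bmod2$ for $w\in\Lambda_v$. So in all cases $\Lambda_v$ is a module over the ring of integers $\cO$ of $\bQ(\sqrt{-D})$, with $\sqrt{-D}$ acting as $J_v$. We identify it with an ideal $I_v$. An $\cO$-linear isomorphism $\Lambda_v\to\Lambda_{v'}$ is an orientation preserving similarity between lattices of equal covolume, hence an isometry. By Claim \ref{cl:fibre}, each ideal class contains $I_v$ for only $O_\eps(D^\eps)$ vectors $v$.

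For an orientation preserving group isomorphism $\theta:\Lambda_v\to\Lambda_{v'}$ put
\[
\theta_\pm=J_{v'}\theta\pm\theta J_v,\qquad N(\theta)=-\det\theta_-\in\bZ,
\]
with determinants taken in oriented bases. The map $\theta_+$ is $\cO$-linear and $\theta_-$ is conjugate linear, and together they determine $\theta$. Hence $N(\theta)\ge0$, with equality only if $\theta$ is $\cO$-linear. The parallelogram law for the quadratic form $\det$ gives $\det\theta_+=4D+N(\theta)$.

Let $y=g\Gamma$ and $y'=g'\Gamma$ come from integral frames adapted to $v$ and $v'$, with $g,g'\in G_0$ as in \eqref{eq:g}. View $g_\ell$ as a map $\Lambda_v\otimes\bQ_\ell\to\bQ_\ell^2$. The identity $(J_vw,w')=\det(v,w,w')$, read in the frame, shows that $j_\ell=g_\ell J_vg_\ell^{-1}$ does not depend on $v$:
\[
j_\infty=\sqrt D\smallmat{0&-1\\1&0},\qquad j_p=\diag(\delta_p,-\delta_p).
\]
If $h\in\Omega_n$ and $hy=y'$, then $\theta=g'^{-1}hg\in\Gamma\cap G_0=\SL_2(\bZ)$ is an isomorphism $\Lambda_v\to\Lambda_{v'}$ as above. Distinct $h$ give distinct $\theta$, and $N(\theta)=-\det(j_\ell h_\ell-h_\ell j_\ell)$ for each $\ell$. Taking $\ell=\infty$ and $\ell=p$ we obtain
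\begin{equation}\label{eq:N}
N(\theta)\ll_\Omega D,\qquad N(\theta)=4D\,(h_p)_{12}(h_p)_{21}\equiv0\bmod p^{2n}.
\end{equation}
The integral in the claim is therefore at most $|\bS^2(D)|^{-2}$ times the number of triples $(v,v',\theta)$ for which $N=N(\theta)$ is a multiple of $p^{2n}$ of size $O_\Omega(D)$.

By Claim \ref{cl:fibre}, there are $O_\eps(D^\eps|\bS^2(D)|)$ triples with $N=0$. Now fix $N>0$, and write $\theta_+(z)=\alpha z$ and $\theta_-(z)=\beta\bar z$. Then
\[
\mathfrak a=\alpha I_vI_{v'}^{-1},\qquad\mathfrak b=\beta\overline{I_v}I_{v'}^{-1}
\]
are integral ideals of norms $4D+N$ and $N$. By the divisor bound there are $O_{\Omega,\eps}(D^\eps)$ such pairs of ideals. A pair determines $[I_v]^2=[\mathfrak a][\mathfrak b]^{-1}$. By (A) this leaves $O_\eps(D^\eps)$ choices for $[I_v]$ and $[I_{v'}]=[I_v][\mathfrak a]^{-1}$, and hence for $v$ and $v'$. After that, $\alpha$ and $\beta$ are known up to sign. So each $N>0$ accounts for $O_{\Omega,\eps}(D^\eps)$ triples, and the integral is
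\[
\ll_{\Omega,\eps}D^\eps\,\frac{|\bS^2(D)|+Dp^{-2n}}{|\bS^2(D)|^2}.
\]
The claim follows from (A) and $p^{2n}\le\sqrt D$.
\end{proof}

\begin{claim}\label{cl:moment}
Let $\chi>0$ be a bounded measurable $K_p(d)$-invariant function on $Y$, and let $\kappa>0$. There is $r\ge1$ such that, for all $L\geq1$,
\[
\int\prod_{i=0}^{L-1}\chi(a^{ri}y)\,dm(y)\le(\norm\chi_2+\kappa)^L.
\]
\end{claim}

\begin{proof}
Let $\Pi$ denote averaging over $K_p(d)=K^-K^+$, where $K^-=K_p^-(d)$ and $K^+=u(p^d\bZ_p)$. If $\psi$ is $K^-$-invariant, then so is $\psi\circ a^r$, and on such functions $\Pi$ is just averaging over $K^+$. Since $a^rK^+a^{-r}\supset K^+$, it follows that $\Pi(\psi\circ a^r)=\Pi((\Pi\psi)\circ a^r)$.

The integrand $\psi_L$ is $K^-$-invariant and equals $\chi\cdot(\psi_{L-1}\circ a^r)$, where $\psi_0=1$. Thus $\Pi\psi_L=\chi\cdot\Pi((\Pi\psi_{L-1})\circ a^r)$. Split $\Pi\psi_{L-1}$ into a constant and a function of mean zero, and apply (C) to the latter. This gives
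\[
\norm{\Pi\psi_L}_2\le\bigl(\norm\chi_2+\xi(a^r)\norm\chi_\infty\bigr)\norm{\Pi\psi_{L-1}}_2.
\]
As $m(\psi_L)\le\norm{\Pi\psi_L}_2$, any $r$ with $\xi(a^r)\norm\chi_\infty\le\kappa$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:marginal}]
Let $\phi\in C_c(Y)$ be invariant under some $K_p(d)$. Such functions are uniformly dense in $C_c(Y)$. We will show that
\begin{equation}\label{eq:limsup}
\limsup_{D\to\infty}\nu_D(\phi)\le\tfrac12\log\norm{e^{2\phi}}_2.
\end{equation}
For $t\phi$ in place of $\phi$, the right side is $t\,m(\phi)+O(t^2)$. Letting $t\to0$ from both sides then gives $\nu_D(\phi)\to m(\phi)$.

Fix $\kappa>0$ and take $r$ from Claim \ref{cl:moment} for $\chi=e^{2\phi}$. Fix a box $W$ with $|\phi(wy)-\phi(y)|\le\kappa$ for all $w\in W$ and $y\in Y$. Let $L$ be maximal with $p^{2rL}\le\sqrt D$, so that $L\asymp\log D$. Put
\[
V=Wu(p^{d+2rL}\bZ_p),\qquad\Phi=\sum_{i=0}^{L-1}\phi\circ a^{ri}.
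\]
By \eqref{eq:conj}, $|\Phi(hy)-\Phi(y)|\le\kappa L$ for $h\in V$. By \eqref{eq:vol}, $m_G(V)\gg p^{-2rL}$.

Choose $h\in V$ uniformly and, independently, $y$ with law $\nu_D$. With respect to $m$, the point $hy$ has density
\[
\rho(z)=\frac1{m_G(V)}\int\#\{h'\in V:h'y'=z\}\,d\nu_D(y').
\]
Since $\norm\rho_2^2$ is the expected value of $\rho(hy)$,
\[
\norm\rho_2^2\le\frac1{m_G(V)}\iint\#\{h\in V^{-1}V:hy=y'\}\,d\nu_D(y)\,d\nu_D(y').
\]
Now $V^{-1}V\subset\Omega_{rL}$ for a fixed $\Omega$, so Claim \ref{cl:pairs} yields $\norm\rho_2\le D^{o(1)}=e^{o(L)}$. As $\nu_D$ is $a$-invariant, $\int\Phi\rho\,dm\ge L(\nu_D(\phi)-\kappa)$. By Jensen's inequality, Cauchy--Schwarz and Claim \ref{cl:moment},
\[
e^{L(\nu_D(\phi)-\kappa)}\le\int e^\Phi\rho\,dm\le\norm\rho_2\norm{e^\Phi}_2\le e^{o(L)}\bigl(\norm{e^{2\phi}}_2+\kappa\bigr)^{L/2}.
\]
Take logarithms and divide by $L$. Letting $D\to\infty$ and then $\kappa\to0$ proves \eqref{eq:limsup}.
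\end{proof}

\subsection{Joinings}\label{sec:joinings}

By Propositions \ref{prop:inv} and \ref{prop:marginal}, every weak$^*$ limit of the $\mu_D$ satisfies the assumptions of the next proposition. In view of Corollary \ref{cor:reduction}, this proposition finishes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:disjoint}
Let $\mu$ be a probability measure on $X\times Y$ that is invariant under $a$ and $b$ and has $Y$-marginal $m$. Then $\mu$ is the product of its marginals.
\end{prop}

Call a Borel set $E\subset X\times Y$ \emph{thin} if there is $N\geq1$ such that, for every $(x,y)\in X\times Y$, the set
\[
\{s\in\bQ_p:(x,u(s)y)\in E\}
\]
meets at most $N$ cosets of $\bZ_p$. Borel subsets and finite unions of thin sets are thin. By \eqref{eq:conj}, so are their images under $a^{\pm1}$.

\begin{lem}\label{lem:thin}
For $\mu$ as in Proposition \ref{prop:disjoint}, every thin set has measure zero.
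\end{lem}

\begin{proof}
Suppose that $E$ is thin and $\mu(E)>0$. Let $\mu'$ be the normalized restriction of $\mu$ to $\bigcup_{j\in\bZ}a^jE$. It is $a$-invariant, and its $Y$-marginal is at most a constant times $m$. Inside a finite union of the sets $a^jE$ we find a compact set $C$ with $\mu'(C)>\frac9{10}$. It is thin, say with constant $N$. Fix $r$ with $p^r>8N^2$.

By compactness, thinness survives small perturbations. Precisely, there are $\eta>0$ and a box $W$ with the following property.
\begin{itemize}
\item[$(*)$] If $B\subset X$ has diameter at most $\eta$ and $y\in Y$, then the $s\in p^{-2r}\bZ_p$ for which $B\times Wu(s)y$ meets $C$ lie in at most $N$ cosets of $\bZ_p$.
\end{itemize}
Indeed, a failure of $(*)$ gives points $(x_i,w_iu(s_i)y)\in C$ for $0\le i\le N$, with the $x_i$ within $\eta$ of each other, $w_i\in W$, and the $s_i\in p^{-2r}\bZ_p$ distinct modulo $\bZ_p$. If this happened with $\eta\to0$ and $W$ shrinking to the identity, all these data would stay in compact sets. In the limit we would get $N+1$ points $(x,u(s_i)y)\in C$ with the $s_i$ still distinct modulo $\bZ_p$, which is impossible.

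Let $L$ be large. Let $Z$ be the set of $z\in C$ such that $a^{rj}z\in C$ for at least $2L/3$ of the indices $j\in\{1,\dots,L\}$. By Markov's inequality, $\mu'(Z)\ge\frac9{10}-\frac3{10}>\frac12$. We show that the projection of $Z$ to $Y$ is nevertheless small.

Cover the projection of $C$ to $Y$ by finitely many sets $Wu(\bZ_p)y_0$, independently of $L$. Cover $X$ by $O(p^{rL})$ sets $B$ as in Lemma \ref{lem:slow}, with $n=rL$. For each $y_0$, each $B$, and each $J\subset\{1,\dots,L\}$ with $|J|\ge2L/3$, put
\[
\Sigma=\{s\in\bZ_p:\ a^{rj}(B\times Wu(s)y_0)\text{ meets }C\text{ for all }j\in J\}.
\]
The resulting $O(2^Lp^{rL})$ sets $Wu(\Sigma)y_0$ cover the projection of $Z$.

Expand $s\in\Sigma$ in base $p^{2r}$. We claim that for $j\in J$, the first $j-1$ digits leave at most $N$ possibilities for the $j$th. Indeed, let $s\in s_0+p^{2r(j-1)}\bZ_p$ and put $y=a^{rj}u(s_0)y_0$. By \eqref{eq:conj},
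\[
a^{rj}(B\times Wu(s)y_0)\subset a^{rj}B\times Wu\bigl(p^{-2rj}(s-s_0)\bigr)y,
\]
and $(*)$ applies to the right side. Hence $\Sigma$ lies in a union of classes modulo $p^{2rL}$ of total measure at most $(Np^{-2r})^{|J|}\le(Np^{-2r})^{2L/3}$. By \eqref{eq:vol},
\[
\tfrac12<\mu'(Z)\ll2^Lp^{rL}(Np^{-2r})^{2L/3}=(8N^2p^{-r})^{L/3},
\]
with an implied constant independent of $L$. This is false for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disjoint}]
Let $f$ on $X$ and $\phi$ on $Y$ be continuous, with $|f|,|\phi|\le1$ and $m(\phi)=0$. We must show that $\mu(f\otimes\phi)=0$. By Birkhoff's theorem, the limit
\[
\Psi(x,y)=\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}f(b^ix)\phi(b^iy)
\]
exists $\mu$-almost everywhere, and $\mu(\Psi)=\mu(f\otimes\phi)$. Let $Y'$ be the set of points whose forward $b$-orbit equidistributes to $m$. We have $m(Y')=1$ because $b$ is ergodic. Moreover $u(s)Y'=Y'$, since $u(s)$ commutes with $b$ and preserves $m$. We claim that for each $\kappa>0$ the set
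\[
E=\{(x,y)\in X\times Y':\Psi(x,y)\text{ exists and exceeds }\kappa\}
\]
is thin.

By mixing there is $R\geq0$ with $|\langle\phi\circ u(s),\phi\rangle|\le\kappa^2/2$ for all $s\notin p^{-R}\bZ_p$. Suppose that $(x,u(s_j)y)\in E$ for $s_1,\dots,s_N$ that are distinct modulo $p^{-R}\bZ_p$. Then $y\in Y'$. Put $\phi_N=\frac1N\sum_j\phi\circ u(s_j)$. Using that $b$ commutes with $u(s_j)$, then Cauchy--Schwarz, and then $y\in Y'$, we obtain
\begin{align*}
\kappa^2&<\Bigl(\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}f(b^ix)\phi_N(b^iy)\Bigr)^2\\
&\le\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\phi_N(b^iy)^2=\norm{\phi_N}_2^2\le\frac1N+\frac{\kappa^2}2.
\end{align*}
So $N<2\kappa^{-2}$, and $\{s:(x,u(s)y)\in E\}$ meets at most $2\kappa^{-2}p^R$ cosets of $\bZ_p$. Thus $E$ is thin.

Lemma \ref{lem:thin} gives $\mu(E)=0$ for every $\kappa>0$. Hence $\Psi\le0$ almost everywhere, and $\mu(f\otimes\phi)\le0$. The same holds for $-f$, so $\mu(f\otimes\phi)=0$.
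\end{proof}

\end{document}
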